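\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ttree}[1]{\ensuremath{\langle #1 \rangle}}
\newcommand{\RecSplit}{\texttt{RecSplit}}
\DeclareMathOperator{\cross}{cr}

\title{{\bf Complete Binary Tanglegrams:\\
  {\Large A Short Proof of the Factor-2 Approximation}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{tanglegram} shows two rooted trees face to face, with a
  straight edge between any two leaves that have the same label.
  Buchin et al.\ proved that, for complete binary trees with $n$
  leaves, the minimum number of crossings can be approximated within a
  factor of~2 in $O(n^3)$ time.

  We give a short, self-contained proof of their theorem.  For complete
  trees, a simple recurrence minimizes the total downward displacement
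  of the edges exactly.  By a classical inequality of Diaconis and
  Graham, the number of crossings lies between this displacement and
  twice its value.  The same proof lowers the factor for complete
  $d$-ary trees from $1+\binom{d}{2}$ to~2, and one further observation
  lowers the running time for binary trees to $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

Tanglegrams are a common way to compare two hierarchies on the same set
of objects, such as two phylogenetic trees or two clusterings.  The
trees are drawn without crossings, their leaves face each other on two
vertical lines, and straight \emph{inter-tree edges} link corresponding
leaves.  The fewer of these edges cross, the easier the picture is to
read.

Let $S$ and $T$ be rooted trees with $n$ leaves each, labeled
bijectively by the same $n$ labels.  We identify an inter-tree edge with
its label, and we write $L(u)$ for the set of labels in the subtree of a
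node~$u$.  A \emph{layout} of $\ttree{S,T}$ is obtained by ordering the
children of every inner node.  We denote it by $\delta=(\sigma,\tau)$,
where $\sigma(x),\tau(x)\in\{1,\dots,n\}$ are the positions of label~$x$
in $S$ and in~$T$, counted from the top.  A \emph{crossing} is an
ordered pair $(x,y)$ with
\[
  \sigma(x)<\sigma(y) \quad\text{and}\quad \tau(y)<\tau(x).
\]
Two edges that intersect give rise to exactly one such pair.  Let
$\cross(\delta)$ be the number of crossings.

\smallskip
\noindent\textbf{Tanglegram Layout Problem (TL).}
Among all layouts $\delta$ of $\ttree{S,T}$, find one that minimizes
$\cross(\delta)$.
\smallskip

A tree is \emph{complete $d$-ary} if each inner node has $d$ children
and all leaves have equal depth.  In \emph{complete binary TL}, both
trees are of this kind with $d=2$.

\paragraph{Related problems.}
As a distance between two rankings, the number of crossings is known as
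Kendall's distance.  Diaconis and Graham~\cite{DG77} showed that it is
within a factor of~2 of Spearman's \emph{footrule}
$\sum_x|\sigma(x)-\tau(x)|$.  Dwork et al.~\cite{DKNS01} used this to
approximate optimal rank aggregation by minimizing the footrule instead,
and we follow the same strategy.  Half the footrule is also called the
depth of a permutation.  Guay-Paquet and Petersen~\cite{GP14} express it
as the area under a lattice path; equation~\eqref{eq:prefix} below is a
form of this well-known fact.

\paragraph{Previous work.}
Fernau et al.~\cite{FKP05} proved that TL is NP-hard for binary trees.
Buchin et al.~\cite{BBB12} extended this to complete binary trees and,
assuming the Unique Games Conjecture, ruled out a constant-factor
approximation for arbitrary binary trees.  Their main result is an
$O(n^3)$-time 2-approximation for complete binary TL.  Their algorithm,
\RecSplit, tries the four arrangements of the children of the two roots
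and recurses on the upper and the lower half.  It counts only some of
the crossings, using tables indexed by lowest common ancestors.  To
bound the others, the analysis sorts the edges into sixteen groups for
each subinstance, derives balance equations between the group sizes, and
controls how often a crossing is charged over all levels of the
recursion.  We are not aware of an essentially different proof.
N\"ollenburg et al.~\cite{NVWH09} studied the algorithm and variants of
it experimentally.

The footrule was proposed as an objective for tanglegrams by
Venkatachalam et al.~\cite{VASG10}.  They minimize it in $O(n^2)$ time
when one leaf order is fixed, and they use integer programming when both
orders are free.

\paragraph{Our results.}
We observe that, for complete trees, the splitting scheme of Buchin et
al.\ can minimize the footrule \emph{exactly}, with both orders free.
This gives a new proof of their theorem, see Section~\ref{sec:approx}.
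The recursion makes no error, so there is nothing to charge from one
level to another.  It never looks at a pair of edges, and the factor~2
comes from an inequality in which no trees occur.  We include the short
proof of that inequality, so no outside result is needed.  For complete
$d$-ary trees the argument again gives the factor~2, where Buchin et
al.\ obtain $1+\binom d2$.

Section~\ref{sec:variants} contains two supplements on which the main
proof does not depend.  We show that the same inequality yields the
guarantee of \RecSplit\ itself, and we speed up our algorithm to
$O(n^2\log n)$ time.

\section{Approximation Algorithm}\label{sec:approx}

Write $a^+=\max\{a,0\}$.  The \emph{displacement} of a layout
$\delta=(\sigma,\tau)$ is
\[
  D(\delta)=\sum_x\bigl(\tau(x)-\sigma(x)\bigr)^+
           =\sum_x\bigl(\sigma(x)-\tau(x)\bigr)^+ .
\]
The two sums agree because $\sum_x\sigma(x)=\sum_x\tau(x)$, so $D$ is
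half the footrule.  We first compare $D$ with the number of crossings.
The argument is the classical one; see also
\cite[Exercise~5.28]{Gri20}.

\begin{lemma}[Diaconis and Graham~\cite{DG77}]\label{lem:dg}
  Every layout $\delta$ satisfies
  $D(\delta)\le\cross(\delta)\le 2D(\delta)$.
\end{lemma}

\begin{proof}
  A label $x$ has $\tau(x)-1$ predecessors in~$\tau$ and $\sigma(x)-1$
  in~$\sigma$.  In the difference the common predecessors cancel, which
  leaves
  \begin{equation}\label{eq:shift}
    \tau(x)-\sigma(x)
    =|\{y:(x,y)\text{ is a crossing}\}|-|\{y:(y,x)\text{ is a crossing}\}|.
  \end{equation}
  Thus $x$ is the first entry of at least $(\tau(x)-\sigma(x))^+$
  crossings.  Summing over $x$ gives the lower bound.

  For the upper bound, let $(x,y)$ be a crossing.  Depending on whether
  $\sigma(y)\le\tau(x)$ or not,
  \[
    \sigma(x)<\sigma(y)\le\tau(x)
    \qquad\text{or}\qquad
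    \tau(y)<\tau(x)<\sigma(y).
  \]
  In the first case, each $x$ leaves at most $(\tau(x)-\sigma(x))^+$
  choices for~$y$.  In the second case, each $y$ leaves at most
  $(\sigma(y)-\tau(y))^+$ choices for~$x$.  So each case covers at most
  $D(\delta)$ crossings.
\end{proof}

The advantage of the displacement is that it can be added up position by
position.  Let $\sigma[j]$ be the set of the first $j$ labels of an
order~$\sigma$.  A label $x$ lies in $\sigma[j]\setminus\tau[j]$ if and
only if $\sigma(x)\le j<\tau(x)$.  Hence
\begin{equation}\label{eq:prefix}
  D(\delta)=\sum_{j=0}^{n-1}\bigl|\sigma[j]\setminus\tau[j]\bigr|.
\end{equation}
The $j$-th term depends on which labels come first in the two trees, but
not on their order.

\begin{lemma}\label{lem:exact}
  For two complete binary trees with $n$ leaves each, a layout of
  minimum displacement can be computed in $O(n^3)$ time.
\end{lemma}

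\begin{proof}
  Let $u$ and $v$ be nodes of $S$ and $T$ with $|L(u)|=|L(v)|=m$.  Let
  $A$ and $B$ be sets of labels disjoint from $L(u)$ and $L(v)$,
  respectively; they stand for the labels placed above the two subtrees.
  Define
  \begin{equation}\label{eq:def}
    f(u,v,A,B)=\min_{(\sigma,\tau)}\;\sum_{j=0}^{m-1}
      \bigl|(A\cup\sigma[j])\setminus(B\cup\tau[j])\bigr|,
  \end{equation}
  where $(\sigma,\tau)$ ranges over the layouts of the subtrees of $u$
  and~$v$.  By~\eqref{eq:prefix}, the minimum displacement is the value
  of $f$ at the two roots with $A=B=\emptyset$.

  If $m=1$, then $f(u,v,A,B)=|A\setminus B|$.  Otherwise, fix orders
  $(u_1,u_2)$ and $(v_1,v_2)$ of the children of $u$ and~$v$.  Since the
  trees are complete, each child has $m/2$ leaves.  The terms with
  $j<m/2$ therefore depend only on the layout of the subtrees of $u_1$
  and~$v_1$.  In all other terms, $\sigma[j]$ contains all of $L(u_1)$
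  and $\tau[j]$ contains all of $L(v_1)$, so these terms depend only on
  the layout of the subtrees of $u_2$ and~$v_2$.  The two parts can be
  minimized separately, that is,
  \begin{equation}\label{eq:rec}
    f(u,v,A,B)=\min\Bigl\{f(u_1,v_1,A,B)
      +f\bigl(u_2,v_2,A\cup L(u_1),B\cup L(v_1)\bigr)\Bigr\},
  \end{equation}
  where the minimum is over the four choices of $(u_1,u_2)$ and
  $(v_1,v_2)$.

  We evaluate~\eqref{eq:rec} by plain recursion.  Each call also returns
  its optimal leaf orders, obtained by concatenation.  We keep $A$ and
  $B$ in two global bit vectors, together with a counter for
  $|A\setminus B|$, so inserting or deleting a label takes constant
  time.  The labels of $L(u_1)$ and $L(v_1)$ are inserted before the
  second subcall and deleted after it.  The running time thus satisfies
  $t(1)=O(1)$ and $t(m)\le 8\,t(m/2)+O(m)$, which gives $t(n)=O(n^3)$.
\end{proof}

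\begin{theorem}[Buchin et al.~\cite{BBB12}]\label{thm:main}
  Complete binary TL with $n$ leaves per tree can be approximated within
  a factor of~$2$ in $O(n^3)$ time.
\end{theorem}

\begin{proof}
  Let $\delta$ be the layout from Lemma~\ref{lem:exact}, and let
  $\delta^\star$ be a layout with the fewest crossings.  By
  Lemma~\ref{lem:dg},
  \[
    \cross(\delta)\le 2D(\delta)\le 2D(\delta^\star)
    \le 2\cross(\delta^\star).\qedhere
  \]
\end{proof}

The tight example of Buchin et al.\ shows that minimum displacement does
not guarantee a smaller factor.  Take four complete binary trees
$P,Q,R,W$ with $k$ leaves each, and let $S=((P,Q),(R,W))$ and
$T=((P,R),(Q,W))$.  In every layout, one of the four blocks lies lower
in $T$ than in~$S$, so $D\ge k^2$.  The layout as written has $D=k^2$
and $k^2$ crossings.  Reversing the leaf orders of $Q$ and $R$ in $T$
preserves~$D$ but yields $k^2+2\binom k2=2k^2-k$ crossings.

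\paragraph{Complete $d$-ary trees.}
Lemma~\ref{lem:dg} does not refer to the trees, so a larger degree
affects only the running time.

\begin{theorem}
  For fixed $d\ge2$, TL for two complete $d$-ary trees can be
  approximated within a factor of~$2$ in $O(n^{1+2\log_d(d!)})$ time.
\end{theorem}

\begin{proof}
  For each of the $(d!)^2$ ways to order the children of $u$ and~$v$,
  the sum in~\eqref{eq:def} splits into $d$ independent parts.  The
  $i$-th part has the minimum
  $f\bigl(u_i,v_i,A\cup\bigcup_{h<i}L(u_h),B\cup\bigcup_{h<i}L(v_h)\bigr)$.
  Hence we can minimize $D$ in time $t(n)$, where
  $t(m)\le d\,(d!)^2\,t(m/d)+O(m)$.  This solves to the stated bound,
  and the factor follows as in Theorem~\ref{thm:main}.
\end{proof}

\section{Variants of the Algorithm}\label{sec:variants}

In this section both trees are again complete and binary.

\paragraph{The original algorithm.}
We recall how \RecSplit~\cite{BBB12} works.  For two labels, let $p$ and
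$q$ be their lowest common ancestors in $S$ and~$T$.  Whether the two
edges cross depends only on the child orders at $p$ and~$q$.  \RecSplit\
makes the same calls as~\eqref{eq:rec}, but it passes down the child
orders chosen at the ancestors instead of $A$ and~$B$, and it returns~0
at the leaves.  To each of the four choices at $(u,v)$ it adds the
number of \emph{current-level crossings}.  These are the crossings for
which $p=u$ and $q$ is an ancestor of~$v$, or $q=v$ and $p$ is an
ancestor of~$u$.  (A node counts as its own ancestor.)

The cancellation in the next proof is known from permutation statistics;
compare the formula for the number of inversions by Clarke et
al.~\cite{CSZ97}.

\begin{theorem}[Buchin et al.~\cite{BBB12}]
  \RecSplit\ is a $2$-approximation algorithm and can be implemented to
  run in $O(n^3)$ time.
\end{theorem}

\begin{proof}
  Let $c(\delta)$ be the total number of current-level crossings over
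  all pairs $(u,v)$ of inner nodes that occupy the same positions
  in~$\delta$.  The contribution of $(u,v)$ depends only on the choices
  at ancestors of $u$ and~$v$.  The two subcalls are thus independent,
  and by induction \RecSplit\ minimizes~$c$.  We claim that
  $D\le c\le\cross$ for every layout.  For the output $\delta$ and an
  optimal layout~$\delta^\star$, this gives
  \[
    \cross(\delta)\le2D(\delta)\le2c(\delta)\le2c(\delta^\star)
    \le2\cross(\delta^\star).
  \]

  A crossing can be counted only at the deeper of its nodes $p$ and~$q$,
  so $c\le\cross$.  Call an edge $x$ \emph{falling} if
  $\sigma(x)<\tau(x)$, and sum~\eqref{eq:shift} over the falling edges.
  Crossings between two falling edges cancel, so there are at least $D$
  crossings $(x,y)$ in which $x$ is falling and $y$ is not.  For such a
  crossing, the position $i=\max\{\sigma(x),\tau(y)\}$ lies in both
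  $[\sigma(x),\sigma(y)]$ and $[\tau(y),\tau(x)]$.  Hence $p$ and $q$
  are ancestors of the $i$-th leaves of $S$ and~$T$.  On its way to
  position~$i$, the recursion meets both nodes and counts the crossing
  at the deeper one.  This proves $D\le c$.

  For the running time, we tabulate for each pair of labels the nodes
  $p$ and $q$ and the child orders that make the pair cross.  This takes
  $O(n^2\log n)$ time.  During the recursion we mark the current
  ancestors with their child orders.  A call with $m$ leaves per side
  then checks each of the $O(m^2)$ pairs with $p=u$ or $q=v$ in constant
  time, and $t(m)\le8\,t(m/2)+O(m^2)$ gives $t(n)=O(n^3)$.
\end{proof}

\paragraph{A faster algorithm.}
The recursion~\eqref{eq:rec} can stop as soon as the two subtrees have
no label in common.

\begin{theorem}
  For complete binary TL, a layout of minimum displacement, and hence a
  $2$-approximation, can be computed in $O(n^2\log n)$ time.
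\end{theorem}

\begin{proof}
  If $L(u)\cap L(v)=\emptyset$, then the $j$-th term of~\eqref{eq:def}
  equals
  \[
    |A\setminus B|+j-|\sigma[j]\cap B|-|\tau[j]\cap A|.
  \]
  So $\sigma$ and $\tau$ can be chosen separately, and $\sigma$ has to
  minimize the sum of the positions of the labels in $L(u)\cap B$.  The
  position of a leaf is~1 plus the sum of $|L(w)|/2$ over the inner
  nodes $w$ of the subtree whose lower child contains that leaf.  It is
  therefore optimal to put, at every~$w$, a child with the most labels
  from $B$ on top.  The same holds for $\tau$ and~$A$.  One bottom-up
  pass solves such a call in $O(m)$ time.

  We now count the calls with $L(u)\cap L(v)\ne\emptyset$.  At depth~$k$
  there are at most $n$ such pairs $(u,v)$, since a common label
  determines the pair.  A call of~\eqref{eq:rec} uses each pair of
  children twice, once as the upper and once as the lower pair.  Hence
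  $(u,v)$ occurs in at most $2^k$ calls.  Each of them takes $O(n/2^k)$
  time, including those of its eight subcalls that are solved directly.
  This amounts to $O(n^2)$ time for each of the $1+\log_2 n$ depths.
\end{proof}

\section{Open Problems}

Buchin et al.\ asked whether complete binary TL admits a factor smaller
than~2.  We leave this open; the example in Section~\ref{sec:approx}
shows that an algorithm would have to look at more than the
displacement.  It would also be interesting to know whether the
displacement of two complete binary trees can be minimized in
subquadratic time.

\begin{thebibliography}{NVWH09}

\bibitem[BBB$^+$12]{BBB12}
K.~Buchin, M.~Buchin, J.~Byrka, M.~N\"ollenburg, Y.~Okamoto,
R.~I. Silveira, and A.~Wolff.
\newblock Drawing (complete) binary tanglegrams: Hardness,
approximation, fixed-parameter tractability.
\newblock \emph{Algorithmica}, 62:309--332, 2012. arXiv:0806.0920.

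\bibitem[CSZ97]{CSZ97}
R.~J. Clarke, E.~Steingr\'{\i}msson, and J.~Zeng.
\newblock New Euler--Mahonian statistics on permutations and words.
\newblock \emph{Adv. Appl. Math.}, 18:237--270, 1997.

\bibitem[DG77]{DG77}
P.~Diaconis and R.~L. Graham.
\newblock Spearman's footrule as a measure of disarray.
\newblock \emph{J. Roy. Statist. Soc. Ser.~B}, 39(2):262--268, 1977.

\bibitem[DKNS01]{DKNS01}
C.~Dwork, R.~Kumar, M.~Naor, and D.~Sivakumar.
\newblock Rank aggregation methods for the Web.
\newblock In \emph{Proc. 10th Internat. World Wide Web Conf. (WWW'01)},
pages 613--622, 2001.

\bibitem[FKP05]{FKP05}
H.~Fernau, M.~Kaufmann, and M.~Poths.
\newblock Comparing trees via crossing minimization.
\newblock In \emph{Proc. FSTTCS'05}, volume 3821 of \emph{Lecture Notes
Comput. Sci.}, pages 457--469, 2005.

\bibitem[GP14]{GP14}
M.~Guay-Paquet and T.~K. Petersen.
\newblock The generating function for total displacement.
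\newblock arXiv:1404.4674, 2014.

\bibitem[Gri20]{Gri20}
D.~Grinberg.
\newblock Notes on the combinatorial fundamentals of algebra.
\newblock arXiv:2008.09862, 2020.

\bibitem[NVWH09]{NVWH09}
M.~N\"ollenburg, M.~V\"olker, A.~Wolff, and D.~Holten.
\newblock Drawing binary tanglegrams: An experimental evaluation.
\newblock In \emph{Proc. ALENEX'09}, 2009. Earlier version:
arXiv:0806.0928.

\bibitem[VASG10]{VASG10}
B.~Venkatachalam, J.~Apple, K.~St.~John, and D.~Gusfield.
\newblock Untangling tanglegrams: Comparing trees by their drawings.
\newblock \emph{IEEE/ACM Trans. Comput. Biol. Bioinform.},
7(4):588--597, 2010.

\end{thebibliography}

\end{document}
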